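# Classical affine W-superalgebras by cancelling variables in pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suh proved that the BRST and Hamiltonian reduction constructions of a classical affine W-superalgebra give isomorphic Poisson vertex algebras. We give a short, self-contained proof. The BRST differential is triangular in suitable affine-linear coordinates, and the unwanted coordinates can be set to zero two at a time without changing the cohomology. One round of cancellations produces the Hamiltonian reduction. A second gives cohomology vanishing and free generation. The argument works at every level and for every good grading.

## 1. Known results and what is new

The equivalence of the two constructions is due to Suh, for Lie algebras in [S1] and for Lie superalgebras in [S2, Theorem 3.11]. There are two established ways to compute the cohomology involved.

**The algebraic method** comes from de Boer–Tjin [BT] and Kac–Wakimoto [KW]. One introduces ghost-corrected currents $J_a$, computes their differentials, and splits the complex as a tensor product. The Künneth formula removes one factor. The other is treated by a spectral sequence, whose convergence follows from a conformal grading. Suh then compares the differential with the adjoint action by induction on differential polynomials, and compares the two brackets using the brackets of the $J_a$. The same splitting is used in recent work [GWB, §3.1].

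**The geometric method** follows Kostant–Sternberg [KS]. It combines a Koszul resolution, the decomposition of the constraint space as a unipotent group times a Slodowy slice [GG], and the Lie algebra cohomology of functions on that group. For arc spaces, which correspond to level zero, see Genra–Juillard [GJ, §3] and, in the super case, Nakatsuka [N]. Free generation of the Hamiltonian reduction can also be obtained by Drinfeld–Sokolov gauge fixing; see [DKV].

**What is new here is the proof.** We observe that, in the right order, every cancellation is literally of the form $Qp=q$ for two coordinates $p,q$. Thus one elementary lemma does the whole cohomology computation. It needs no corrected currents, tensor decomposition of complexes, spectral sequence, conformal grading, supergroup or slice theorem. The isomorphism is induced by a quotient map, and it preserves brackets for formal reasons.

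The proof is in §3. Section 2 gives the definitions and, for completeness, checks that $Q^2=0$. Section 4 identifies our map with the one written in [S2]. No result of the papers cited is assumed.

Two ideas are borrowed. Removing contractible pairs is standard for Sullivan algebras [Su] and in BRST theory [B], and Lemma 2 is a version of that principle. We state it for quotients, which avoids constructing complementary coordinates closed under $Q$. The bracket comparison is the usual argument of coisotropic reduction, as in [KS].

## 2. Definitions and statement

Let $\mathfrak g$ be a finite-dimensional complex Lie superalgebra with a nondegenerate even supersymmetric invariant form $(\cdot|\cdot)$. Let $\mathfrak g=\bigoplus_{j\in\frac12\mathbb Z}\mathfrak g_j$ be the eigenspace decomposition for $\operatorname{ad}x$, with $x$ even, and let $f\in\mathfrak g_{-1}$ be even. Put
$$
\mathfrak n=\mathfrak g_{>0},\qquad \mathfrak m=\mathfrak g_{\ge1},\qquad \chi=(f|\cdot),\qquad \mathfrak g^f=\ker\operatorname{ad}f .
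$$
We assume that the grading is *good*, meaning $\mathfrak g^f\cap\mathfrak n=0$. This holds when $(e,2x,f)$ is an $\mathfrak{sl}_2$-triple, which is the setting of [S2]. Fix any $k\in\mathbb C$.

Write $\mathbb C\{U\}=S(\mathbb C[\partial]\otimes U)$ for the supercommutative algebra of differential polynomials on $U$. All ideals and subalgebras are understood to be closed under $\partial$. In a Poisson vertex superalgebra (PVA) we write $\{A_\lambda B\}=\sum_{r\geq0}\frac{\lambda^r}{r!}A_{(r)}B$. Parity is denoted by $|\cdot|$.

### Hamiltonian reduction

Let $V=\mathbb C\{\mathfrak g\}$ with $\{a_\lambda a'\}=[a,a']+k\lambda(a|a')$. Let $I$ be the ideal generated by $m+\chi(m)$ for $m\in\mathfrak m$. Since $[\mathfrak n,\mathfrak m]\subset\mathfrak g_{\ge3/2}\subset I$, we have $\{\mathfrak n_\lambda I\}\subset I[\lambda]$. Define
$$
W=\{\bar A\in V/I:\ \{n_\lambda A\}\in I[\lambda]\text{ for all }n\in\mathfrak n\},
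\qquad \{\bar A_\lambda\bar B\}=\overline{\{A_\lambda B\}}.
$$
Our proof will also show that this bracket is well defined.

### The BRST complex

Choose a basis $u_\alpha\in\mathfrak g_{j_\alpha}$ of $\mathfrak n$, homogeneous for parity, and put $s_\alpha=(-1)^{|u_\alpha|}$. The PVA $C$ is obtained from $V$ by adjoining the following free generators.

- Neutral fields $\psi_n$, linear in $n\in\mathfrak g_{1/2}$ and of the same parity as $n$. We put $\psi_n=0$ for $n\in\mathfrak m$.
- Ghosts $b_\alpha,c^\alpha$, of parity opposite to $u_\alpha$. We define $b_n$ linearly in $n\in\mathfrak n$ by $b_{u_\alpha}=b_\alpha$.

Up to skew-symmetry, the only new nonzero brackets of generators are
$$
\{\psi_n{}_\lambda\psi_{n'}\}=\chi([n,n']),\qquad \{c^\alpha{}_\lambda b_\beta\}=\delta_{\alpha\beta}.
$$
Give $c^\alpha$ degree $1$, $b_\alpha$ degree $-1$, and the other generators degree $0$.

For $n\in\mathfrak n$, put $X_n=n+\psi_n+\chi(n)$, and write $X_\alpha=X_{u_\alpha}$. Then
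$$
\{X_n{}_\lambda X_{n'}\}=[n,n']+\chi([n,n'])=X_{[n,n']}. \tag{1}
$$
The BRST differential is $Q=d_{(0)}$, where
$$
d=L+T,\qquad L=\sum_\alpha c^\alpha X_\alpha,\qquad
T=\frac12\sum_{\alpha,\beta}s_\beta\,c^\alpha c^\beta b_{[u_\beta,u_\alpha]}.
$$
This is exactly the complex of [S2], whose variables are $\phi_\alpha=b_\alpha$, $\phi^\alpha=s_\alpha c^\alpha$ and $\Phi_\alpha=s_\alpha\psi_{u_\alpha}$.

The operator $Q$ has degree $1$, commutes with $\partial$, and is an odd derivation of the product and the bracket. The Leibniz rule gives
$$
QF=\sum_{\alpha,r}\frac{\partial^rc^\alpha}{r!}\,X_{\alpha\,(r)}F
\qquad\text{if $F$ contains no ghosts.} \tag{2}
$$
Write $[u_\beta,u_\alpha]=\sum_\gamma t_{\beta\alpha}^\gamma u_\gamma$. For $a\in\mathfrak g$ and $n\in\mathfrak n$, the same rule gives
$$
\begin{aligned}
Qc^\gamma&=\tfrac12\sum_{\alpha,\beta}s_\alpha t_{\beta\alpha}^\gamma\,c^\alpha c^\beta,
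&\quad QX_n&=\sum_\alpha c^\alpha X_{[u_\alpha,n]},\\
Qb_n&=X_n+\sum_\alpha s_\alpha c^\alpha b_{[u_\alpha,n]},
&\quad Qa&=\sum_\alpha\bigl(c^\alpha[u_\alpha,a]+k(u_\alpha|a)\,\partial c^\alpha\bigr).
\end{aligned}\tag{3}
$$

*Check that $Q^2=0$.* Brackets of polynomials in the undifferentiated $X,b,c$ do not depend on $\lambda$. By (1) and (3),
$$
\{L_\lambda L\}=-\sum_{\alpha,\beta} s_\alpha c^\alpha c^\beta X_{[u_\beta,u_\alpha]}=-2\{T_\lambda L\}.
$$
Hence $\Theta:=Qd=\{T_\lambda T\}$, which has the form $\sum_\gamma\theta^\gamma b_\gamma$ with each $\theta^\gamma$ a polynomial in the $c$'s. The Jacobi identity gives $2Q^2=\Theta_{(0)}$. Applying this to $d$ and using skew-symmetry gives $2Q\Theta=-Q\Theta$, so $Q\Theta=0$. The coefficient of $X_\gamma$ in $Q\Theta$ is $\pm\theta^\gamma$. Thus $\Theta=0$ and $Q^2=0$.

In particular, $H(C,Q)$ is a PVA.

### The theorem

Let $\mathcal K\subset C$ be the ideal generated by all $X_\alpha$ and $b_\alpha$. It is $Q$-stable by (3). The relations $X_n=0$ say that $\psi_n=-n$ for $n\in\mathfrak g_{1/2}$ and that $n=-\chi(n)$ for $n\in\mathfrak m$. So the quotient map is
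$$
\pi:C\longrightarrow\bar C:=C/\mathcal K=(V/I)\otimes\mathbb C\{c^\alpha\}.
$$

**Theorem 1.**

1. $H^i(C,Q)=0$ for $i\ne0$.
2. The map $\pi$ induces an isomorphism of PVAs $H^0(C,Q)\to W$.
3. $W\cong\mathbb C\{\mathfrak g^f\}$ as differential superalgebras.

## 3. Proof of the theorem

Let $A=\mathbb C\{z_1,\dots,z_\ell\}$, with each $z_i$ even or odd. Let $Q$ be an odd derivation of $A$ that commutes with $\partial$ and has square zero. Call $Q$ *triangular* if $Qz_i\in\mathbb C\{z_1,\dots,z_{i-1}\}$ for every $i$.

**Lemma 2.** Suppose that $Q$ is triangular and that $Qp=q$ for two of the generators. Then $A\to A/(p,q)$ induces an isomorphism on cohomology. The induced differential is triangular in the remaining generators.

*Proof.* Since $Qq=0$, the ideal $M=(p,q)$ is $Q$-stable. The last assertion is clear, so it suffices to show that $M$ is acyclic.

Give $p$, $q$ and $\partial$ weight zero. Going through the other generators in order, give $z_i$ a positive integer weight larger than that of every monomial in $Qz_i$. Define odd derivations $Q_0$ and $h$, commuting with $\partial$, by $Q_0p=q$ and $hq=p$, with all other values on generators zero. Then $h$ preserves weight and $Q-Q_0$ strictly lowers it. Therefore
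$$
D:=Qh+hQ=N+R,
$$
where $R$ strictly lowers weight, and $N=Q_0h+hQ_0$ multiplies each monomial by its number of factors of the form $\partial^rp$ or $\partial^rq$.

All these operators preserve $M$. On $M$, the operator $N$ is invertible and $N^{-1}R$ is locally nilpotent, so $D$ is invertible. Also $D$ commutes with $Q$. Hence every cocycle $z\in M$ equals $Q(hD^{-1}z)$. ∎

### Coordinates

For $j>0$, consider the pairing of $\mathfrak g_j$ with $\mathfrak g_{1-j}$ given by
$$
\chi([n,a])=([f,n]\,|\,a)=-(n\,|\,[f,a]).
$$
Its left kernel is zero because the grading is good. Its right kernel is $\mathfrak g^f\cap\mathfrak g_{1-j}$. So there are elements $v_\alpha\in\mathfrak g_{1-j_\alpha}$, of the same parity as $u_\alpha$, with
$$
\chi([u_\beta,v_\alpha])=-\delta_{\alpha\beta}. \tag{4}
$$
Together with a homogeneous basis $\{y_i\}$ of $\mathfrak g^f$, they form a basis of $\mathfrak g_{\le1/2}$.

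Replace the neutral fields and the generators in $\mathfrak m$ by the $X_\alpha$. This is an invertible affine-linear change of the generators of $C$. Order the resulting generators as follows, breaking ties arbitrarily:

1. the $c^\alpha$, by increasing $j_\alpha$;
2. the $X_\alpha$, by decreasing $j_\alpha$;
3. the $b_\alpha$, by decreasing $j_\alpha$;
4. the $v_\alpha$ and $y_i$ together, by decreasing eigenvalue of $\operatorname{ad}x$.

Each $\operatorname{ad}u_\alpha$ strictly raises that eigenvalue, and $m=X_m-\chi(m)$ for $m\in\mathfrak m$. Thus (3) shows that $Q$ is triangular.

### First round: cancel $(b_\alpha,X_\alpha)$

Take these pairs in order of decreasing $j_\alpha$. When we reach $\alpha$, every $b_{[u_\beta,u_\alpha]}$ has already been set to zero. So (3) reads
$$
Qb_\alpha=X_\alpha,
$$
and Lemma 2 applies. At the end of the round we have reached $\bar C$. Hence $\pi$ induces an isomorphism $H(C)\cong H(\bar C)$.

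The complex $\bar C$ has no negative degrees, and $\bar C^0=V/I$. For $A\in V$, formula (2) becomes
$$
Q\bar A=\sum_{\alpha,r}\frac{\partial^rc^\alpha}{r!}\;\overline{u_{\alpha\,(r)}A}.
$$
The $\partial^rc^\alpha$ form a basis of $\bar C^1$ over $V/I$. So $Q\bar A=0$ is exactly the condition defining $W$, and $H^0(\bar C)=W$.

### Second round: cancel $(v_\alpha,c^\alpha)$

Starting from $\bar C$, take these pairs in order of increasing $j_\alpha$. When we reach $\alpha$, every $c^\beta$ with $j_\beta<j_\alpha$ has already been set to zero. If $j_\beta\ge j_\alpha$, then $(u_\beta|v_\alpha)=0$. Moreover $[u_\beta,v_\alpha]$ lies in $\mathfrak m$, so it equals $\delta_{\alpha\beta}$ in $\bar C$ by (4). Thus (3) reads
$$
Qv_\alpha=c^\alpha,
$$
and Lemma 2 applies again.

At the end of the round only $\mathbb C\{y_i\}=\mathbb C\{\mathfrak g^f\}$ remains, and it lies in degree zero. All our quotient maps preserve degree, product and $\partial$. This proves parts 1 and 3, and proves part 2 at the level of differential superalgebras.

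### The bracket

By (1), the span of the $X_\alpha$ and $b_\alpha$ is closed under the bracket. The Leibniz rule and skew-symmetry therefore give $\{\mathcal K_\lambda\mathcal K\}\subset\mathcal K[\lambda]$.

Let $A\in V$ with $\bar A\in W$. Then
$$
\{b_n{}_\lambda A\}=0,\qquad \{X_n{}_\lambda A\}=\{n_\lambda A\}\in I[\lambda]\subset\mathcal K[\lambda].
$$
By the same rules, $\{A_\lambda\mathcal K\}$ and $\{\mathcal K_\lambda A\}$ lie in $\mathcal K[\lambda]$.

Now let $z,z'\in C^0$ be cocycles, and let $A,A'\in V$ be any lifts of $\pi z,\pi z'\in W$. Since $z-A$ and $z'-A'$ lie in $\mathcal K$, we obtain
$$
\pi\{z_\lambda z'\}=\overline{\{A_\lambda A'\}}.
$$
Every element of $W$ has the form $\pi z$, and the left side lies in $W[\lambda]$. So the bracket on $W$ is well defined and $\pi$ preserves it. Theorem 1 is proved. ∎

**Example.** For $\mathfrak{sl}_2$ with $(e|f)=1$, we have $X=e+1$, $v=x$ and
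$$
Qb=X,\qquad Qx=c-cX,\qquad Qf=2cx+k\,\partial c.
$$
Cancelling $(b,X)$ leaves $Qx=c$. Cancelling $(x,c)$ then leaves $\mathbb C\{f\}$. The element of $W$ corresponding to $f$ is $f-x^2-k\,\partial x$.

## 4. Suh's form of the isomorphism

In [S2, Theorem 3.11] the isomorphism is written on a subalgebra of $C$. We now recover that formulation. For $a\in\mathfrak g_{\le0}$, put
$$
J_a=a+\sum_\alpha s_\alpha c^\alpha b_{[u_\alpha,a]_+},
$$
where the subscript $+$ denotes projection to $\mathfrak n$. Let $C_-$ be the subalgebra generated by these $J_a$, the $\psi_n$ and the $c^\alpha$. It is called $S(R_-)$ in [S2].

**Corollary 3.** The subalgebra $C_-$ is a subcomplex, and its inclusion induces an isomorphism $H(C_-)\cong H(C)$. The homomorphism $C_-\to V/I$ given by
$$
J_a\mapsto a\quad(a\in\mathfrak g_{\le0}),\qquad -\psi_n\mapsto n\quad(n\in\mathfrak g_{1/2}),\qquad c^\alpha\mapsto0
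$$
induces the PVA isomorphism of Theorem 1.

*Proof.* Let $E$ be the subalgebra generated by $\mathfrak g_{\le0}$ and all $\psi,b,c$. As algebras, $C=E\otimes\mathbb C\{\mathfrak n\}$ and $E=C_-\otimes\mathbb C\{b_\alpha\}$. Modulo the subspace $E$, formulas (2) and (3) give
$$
Q\psi_n\equiv Qc^\alpha\equiv0,\qquad Qb_\alpha\equiv u_\alpha,\qquad
QJ_a\equiv\sum_\alpha c^\alpha\bigl([u_\alpha,a]-[u_\alpha,a]_+\bigr)\equiv0 .
$$
Hence, for $z\in E$,
$$
Qz\equiv\sum_{\alpha,r}(\partial^ru_\alpha)\,\frac{\partial z}{\partial(\partial^rb_\alpha)},
$$
where the left partial derivatives treat $C_-$ as constant. So $Qz\in E$ exactly when all these derivatives vanish. That is,
$$
C_-=\{z\in E:\ Qz\in E\},
$$
which is a subcomplex because $Q^2=0$.

The map $\pi$ sends $J_a,-\psi_n,c^\alpha$ to the free generators $a,n,c^\alpha$ of $\bar C$. It therefore restricts to an isomorphism of complexes $C_-\to\bar C$. Since $\pi:C\to\bar C$ induces an isomorphism on cohomology, so does the inclusion $C_-\subset C$. Finally, the stated homomorphism agrees with $\pi$ in degree zero. ∎

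Suh's elements $K_a$ are $J_a$, $-\psi_a$ and $-\chi(a)$ for $a$ in $\mathfrak g_{\le0}$, $\mathfrak g_{1/2}$ and $\mathfrak g_1$ respectively. The map in Corollary 3 is thus her map $K_a\mapsto a$, $\phi^\alpha\mapsto0$. This gives both assertions of [S2, Theorem 3.11].

## References

[B] F. Brandt, *Jet coordinates for local BRST cohomology*, arXiv:math-ph/0103006.

[BT] J. de Boer and T. Tjin, *The relation between quantum W algebras and Lie algebras*, arXiv:hep-th/9302006.

[DKV] A. De Sole, V. G. Kac and D. Valeri, *Classical W-algebras and generalized Drinfeld–Sokolov bi-Hamiltonian systems within the theory of Poisson vertex algebras*, arXiv:1207.6286.

[GG] W. L. Gan and V. Ginzburg, *Quantization of Slodowy slices*, Int. Math. Res. Not. (2002), 243–255.

[GJ] N. Genra and T. Juillard, *Reduction by stages for affine W-algebras*, arXiv:2501.04501.

[GWB] N. Garner, B. R. Williams and P.-H. Balduf, *The holomorphic-topological Poisson sigma model and quantization of affine W-algebras*, arXiv:2611.23377.

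[KS] B. Kostant and S. Sternberg, *Symplectic reduction, BRS cohomology, and infinite-dimensional Clifford algebras*, Ann. Physics 176 (1987), 49–113.

[KW] V. G. Kac and M. Wakimoto, *Quantum reduction and representation theory of superconformal algebras*, arXiv:math-ph/0304011.

[N] S. Nakatsuka, *On Miura maps for W-superalgebras*, arXiv:2005.10472.

[S1] U. R. Suh, *Structure of classical affine and classical affine fractional W-algebras*, arXiv:1402.4941.

[S2] U. R. Suh, *Classical affine W-algebras associated to Lie superalgebras*, arXiv:1509.06101.

[Su] D. Sullivan, *Infinitesimal computations in topology*, Publ. Math. IHÉS 47 (1977), 269–331.
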